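\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}[1]{\mathfrak{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ch}{\mathsf{ch}}
\allowdisplaybreaks

\begin{document}

\title{On product formulas for specialized characters of standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the product formulas of Lepowsky and Wakimoto for every affine Lie algebra: theirs are the only specializations under which the characters of all standard modules become periodic infinite products. More precisely, all remaining product formulas lie in finitely many linear families of smaller dimension. We also obtain a finiteness theorem that carries Christe's result on factorizable Virasoro characters to all ranks. For $A_1^{(1)}$ and $A_2^{(2)}$ we show that there are no remaining product formulas at all, while for $A_2^{(1)}$ we exhibit an infinite family of them.
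\end{abstract}
\maketitle

\section{Introduction}

Let $\la{g}$ be the Kac--Moody algebra of an affine Cartan matrix $(a_{ij})_{0\leq i,j\leq r}$, where $r\geq 1$. Our conventions are those of \cite{Kac}. In particular, $a_{ij}=\alpha_j(\alpha_i^\vee)$, and $a_i$, $a_i^\vee$ are the labels and the dual labels. We record a standard module $L(\lambda)$ by the positive integers
\begin{align}
n=(n_0,\dots,n_r),\qquad n_i=(\lambda+\rho)(\alpha_i^\vee).
\end{align}
A second tuple $s=(s_0,\dots,s_r)$ of positive integers gives the $s$-specialized character
\begin{align}
\chi_s(L(\lambda))=e^{-\lambda}\,\ch(L(\lambda))\big|_{e^{-\alpha_i}\mapsto q^{s_i}}\in 1+q\ZZ[[q]].
\end{align}
We call such a series a \emph{product} if it equals $\prod_{k\geq1}(1-q^k)^{e_k}$ for a periodic sequence of integers $e_k$. As an illustration, take $\la{g}=A_1^{(1)}$ and put $p=n_0+n_1$. The triple and the quintuple product identities give:
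\begin{align}
\chi_{(1,1)}(L(\lambda))&=\frac{(q^{n_0},q^{n_1},q^{p};q^{p})_\infty}{(q,q,q^2;q^2)_\infty},\label{eqn:triple}\\
\chi_{(1,2)}(L(\lambda))&=\frac{(q^{n_0},q^{2p-n_0},q^{2p};q^{2p})_\infty(q^{2p-2n_0},q^{2p+2n_0};q^{4p})_\infty}{(q;q)_\infty},
\end{align}
where $(z_1,\dots,z_k;q)_\infty=\prod_{j\geq 0}(1-z_1q^j)\cdots(1-z_kq^j)$. For $p=5$, the Rogers--Ramanujan products are visible in \eqref{eqn:triple}, as was noticed by Lepowsky and Milne \cite{LepMil}. Formulas of this kind supply the product-sides in the Lie-theoretic study of partition identities. Our subject is the problem of deciding for which pairs $(n,s)$ they exist.

Two general results provide products. Lepowsky \cite{Lep} showed that $s=(1,\dots,1)$ works for all $n$. Wakimoto \cite{Wak} found further $s$ that work for all $n$, and dually some $n$ that work for all $s$; see \cite[Sec.\ 11]{MeuPri} and \cite{BKMP} for accounts. The two constructions may be summarized as follows. We say that $s$, respectively $n$, is of \emph{LW type} if
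\begin{align}
s_j \mid a_{ij}s_i\ \text{ for all } i,j,\qquad\text{respectively}\qquad n_i\mid a_{ij}n_j\ \text{ for all } i,j.
\label{eqn:LW}
\end{align}
Either condition makes $\chi_s(L(\lambda))$ a product. The solutions of \eqref{eqn:LW} are listed in Table \ref{table:LW} below.

Less is known in the opposite direction. Christe \cite{Chr} determined the characters of Virasoro minimal models that are products with all $e_k\in\{0,-1\}$. These characters share their numerators with certain specialized $A_1^{(1)}$ characters, and only triple and quintuple products occur. Bytsko and Fring \cite{BytFri} proved a similar statement for differences of two Virasoro characters. Eholzer and Skoruppa \cite{EhoSko} related product expansions to modular units and gave an algorithm for testing one function at a time. Lemke Oliver \cite{Lem} classified the theta functions of Dirichlet characters that are eta-quotients. We do not know of an earlier converse that covers higher ranks, or one that allows arbitrary $e_k$ for $A_1^{(1)}$.

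We prove three results. To describe them, set
\begin{align}
p=\sum_i a_i^\vee n_i,\qquad p'=\sum_i a_is_i.
\end{align}
Being a product depends only on $(s/p',n/p)$, which is a rational point in a product of two $r$-dimensional simplices. The pairs with $s$ or $n$ of LW type fill finitely many slices of dimension $r$.

First, for every $\la{g}$, all other products are the rational points of finitely many linear families of dimension at most $r-1$ (Theorem \ref{thm:main}). Hence, if $s$ is not of LW type, the weights $\lambda+\rho$ for which $\chi_s(L(\lambda))$ is a product lie on finitely many hyperplanes. In particular, the list of Lepowsky and Wakimoto is \emph{complete}.

Secondly, if $p$ and $p'$ are coprime, as they are for minimal models of $W$-algebras, a product can occur only when $s/p'$ or $n/p$ belongs to a finite set depending on $\la{g}$ alone (Theorem \ref{thm:coprime}). This is the form that Christe's theorem takes at higher ranks.

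Thirdly, for $A_1^{(1)}$ and $A_2^{(2)}$ we give the full answer: $\chi_s(L(\lambda))$ is a product iff $s$ or $n$ is of LW type (Theorem \ref{thm:rankone}). No condition on $p,p'$ or on the $e_k$ is needed.

For $r\geq 2$ the extra families do occur. We do not list them all, and our proof of their finiteness gives no bound on their number. Section \ref{sec:examples} shows that the dimension $r-1$ is attained. It also contains a family of products for $A_2^{(1)}$ which appears to be new, and which shows that the second result needs a hypothesis on $\gcd(p,p')$.

Our method is to let $n$ and $s$ leave their natural range. A specialized character is a product exactly when it has no zeros in the unit disc, and this property makes sense for parameters that are neither dominant nor rational. It is preserved by three moves, given in Lemmas \ref{lem:moves} and \ref{lem:twist}. The first two moves assemble the products into linear families, by an argument familiar from the study of torsion points on tori \cite{Lau}, \cite{Bil}. The third severely restricts the way in which such a family can cross the walls of the fundamental alcove.

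\section{Weyl and Siegel}

We write $\ee(z)=e^{2\pi iz}$ and $q^c=\ee(c\tau)$, with $\tau$ in the upper half-plane $\HH$. A function of $\tau$ is \emph{zero-free} if it has no zeros in $\HH$.

Let $W=W_0\ltimes M$ be the Weyl group, with simple reflections $r_i$ and sign character $\varepsilon$. Put $\nu=\lambda+\rho$, and choose $\sigma\in\la{h}_\RR^*$ with $(\sigma|\alpha_i)=s_i$. Thus $\nu$ and $\sigma$ have levels $p$ and $p'$. The Weyl--Kac formula reads:
\begin{align}
\chi_s(L(\lambda))=\frac{\cN_{n,s}(q)}{\cN_{(1,\dots,1),s}(q)},\qquad
\cN_{n,s}(q)=\sum_{w\in W}\varepsilon(w)q^{(\sigma|\nu-w\nu)}.
\label{eqn:WK}
\end{align}
The denominator is a product, by the denominator identity. So only $\cN_{n,s}$ matters. Note that $\cN_{n,s}$ for $\la{g}$ equals $\cN_{s,n}$ for the transposed Cartan matrix.

As in \cite[Sec.\ 6.6]{Kac}, we identify the real weights of level one modulo $\delta$ with the Euclidean space $V=\RR\alpha_1+\dots+\RR\alpha_r$. The finite group $W_0$ acts irreducibly on $V$, and the lattice $M$ acts by translations. The inner product is rational on $V_\QQ=M\otimes\QQ$. The $\alpha_i$ become affine functions on $V$, and the fundamental alcove is the open simplex $C$ on which all of them are positive. A point is \emph{regular} if it lies in $WC$, and a pair is regular if both entries are.

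Let $x,y\in C$ be the images of $\sigma/p'$ and $\nu/p$. Explicitly,
\begin{align}
\alpha_i(x)=\frac{s_i}{p'},\qquad c_i\,\alpha_i(y)=\frac{n_i}{p},\qquad\text{where } c_i=\frac{2}{(\alpha_i|\alpha_i)}.
\label{eqn:xy}
\end{align}
Every rational point of $C\times C$ arises in this way. Every real point arises if we allow positive real $n_i$, $s_i$. Since $\sigma/p'-w\nu/p$ has level zero, its norm is that of $x-wy$. Therefore,
\begin{align}
E_w(x,y):=\frac{|x-wy|^2-|x-y|^2}{2}=\frac{(\sigma|\nu-w\nu)}{pp'}.
\label{eqn:Ew}
\end{align}
For \emph{arbitrary} $x,y\in V$ we now define:
\begin{align}
f_{x,y}(\tau)=\sum_{w\in W}\varepsilon(w)q^{|x-wy|^2/2}=\sum_{w\in W_0}\varepsilon(w)\,\theta_{x-wy}(\tau),
\qquad \theta_z(\tau)=\sum_{\beta\in M}q^{|z+\beta|^2/2}.
\label{eqn:f}
\end{align}
We have $f_{x,y}=f_{y,x}$, and $f_{wx,y}=\varepsilon(w)f_{x,y}$ for $w\in W$. With $x,y$ as in \eqref{eqn:xy}, the function $f_{x,y}(pp'\tau)$ is a rational power of $q$ times $\cN_{n,s}(q)$.

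The beginning of this series will be important. If $w=r_{i_1}\cdots r_{i_l}$ is reduced, then $\nu-w\nu=\sum_k n_{i_k}r_{i_1}\cdots r_{i_{k-1}}\alpha_{i_k}$ is a positive combination of positive roots. Consequently, on $C\times C$,
\begin{align}
E_{r_i}(x,y)=c_i\,\alpha_i(x)\alpha_i(y)>0,\qquad E_w(x,y)>\min_i E_{r_i}(x,y)\quad\text{if } w \text{ has length at least } 2.
\label{eqn:first}
\end{align}
In particular, $f_{x,y}$ vanishes identically iff $(x,y)$ is not regular.

We need two known facts about modular forms. The first is the transformation law for theta series \cite[Prop.\ 2.1]{Shi}. Given finitely many $z\in V_\QQ$, there is a positive integer $N$ with $Nz\in M$ such that
\begin{align}
\theta_z\Big(\frac{a\tau+b}{c\tau+d}\Big)=\kappa\,(c\tau+d)^{r/2}\,\theta_{az}(\tau)
\qquad\text{for } \begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{SL}_2(\ZZ),\quad b\equiv c\equiv 0 \pmod N.
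\label{eqn:shimura}
\end{align}
Here $\kappa$ is an eighth root of unity that does not depend on $z$. These $\theta_z$ are holomorphic modular forms of weight $r/2$ on $\Gamma(N)$, with a common multiplier.

The second fact concerns the Siegel functions
\begin{align}
\la{s}_k(\tau)=q^{\frac{k^2}{2N}-\frac{k}{2}+\frac{N}{12}}(q^k,q^{N-k};q^N)_\infty,\qquad 0<k<N.
\end{align}
For $N\geq 4$, every zero-free modular function on $\Gamma_1(N)$ with rational $q$-expansion is a constant times a product of integer powers of the $\la{s}_k$. This is the main theorem of \cite{Str}, after replacing $\tau$ by $N\tau$; see also \cite{KubLan}, \cite{EhoSko}.

\begin{lem}(Products)\label{lem:product}
Let $N\geq 4$. Suppose that $g=q^cG(q)$, with $c\in\QQ$ and $G\in 1+q\ZZ[[q]]$, is a zero-free modular form of weight $r/2$ on $\Gamma(N)$ whose multiplier has finite order. Then $G=\prod_{k\geq1}(1-q^k)^{e_k}$, where $e_k$ is an even function of $k$ modulo $N$ with $e_0=r$, and
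\begin{align}
g(\tau)^2=\eta(N\tau)^{2r}\prod_{0<k<N}\la{s}_k(\tau)^{e_k}.
\label{eqn:siegel}
\end{align}
Consequently, $\chi_s(L(\lambda))$ is a product iff $f_{x,y}$ is zero-free.
\end{lem}
\begin{proof}
The group $\Gamma_1(N)$ is generated by $\Gamma(N)$ and $\tau\mapsto\tau+1$. So a suitable power of $g(\tau)/\eta(N\tau)^r$ is a zero-free modular function on $\Gamma_1(N)$ with rational coefficients, and is thus a product of Siegel functions. On the other hand, $G$ has a unique expansion $\prod(1-q^k)^{e_k}$, and the $e_k$ are integers. Comparing exponents gives the first assertion. For the last one, take $g(\tau)=f_{x,y}(pp'\tau)$ in one direction. In the other, a product converges and does not vanish for $|q|<1$.
\end{proof}

\begin{lem}(Rigidity)\label{lem:rigid}
Let $z_1,\dots,z_k\in V_\QQ$. Up to scalars, the complex span of $\theta_{z_1},\dots,\theta_{z_k}$ contains only finitely many zero-free functions.
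\end{lem}
\begin{proof}
The eighth power of such a function is a holomorphic modular form of weight $4r$ on $\Gamma(N)$. Its divisor is effective, has a fixed degree and is supported on the cusps. There are finitely many such divisors, and each determines the function up to a scalar.
\end{proof}

We now come to the moves. Let $\TT=(V/M)\times(V/M)$. Its torsion points are the images of the rational pairs. Put
\begin{align}
\cZ=\{(x,y)\in\TT\,:\, f_{x,y} \text{ is zero-free or identically zero}\}.
\end{align}
By Lemma \ref{lem:product}, our task is to describe the regular torsion points of $\cZ$.

\begin{lem}(Multiples and limits)\label{lem:moves}
If $P\in\cZ$ is a torsion point and $a$ is coprime to its order, then $aP\in\cZ$. Moreover, $\cZ$ is closed.
\end{lem}
\begin{proof}
Let $P=(x,y)$. Take $N$ as in \eqref{eqn:shimura} for the vectors $x-wy$, $w\in W_0$. Changing $a$ by a multiple of the order of $P$, we may assume that $\gcd(a,N)=1$. Choose $d$ with $ad\equiv1\pmod{N^2}$, and let $b=N$, $c=(ad-1)/N$. Then \eqref{eqn:shimura} and \eqref{eqn:f} give $f_{x,y}(\frac{a\tau+b}{c\tau+d})=\kappa(c\tau+d)^{r/2}f_{ax,ay}(\tau)$, which proves the first claim. The second is Hurwitz's theorem on locally uniform limits of non-vanishing holomorphic functions.
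\end{proof}

\begin{lem}(Twists)\label{lem:twist}
Let $U\subset\RR^d$ be open and let $\Lambda$ be a finitely generated additive subgroup of $\QQ[t_1,\dots,t_d]$. Let $F_w\in\Lambda$ ($w\in W$) satisfy $F_1=0$ and $F_w>0$ on $U$ for $w\neq 1$. Suppose that $\sum_w\varepsilon(w)q^{F_w(t)}$ converges absolutely and locally uniformly on $U\times\HH$, and is zero-free for all $t\in U$. Then, for every unitary character $\psi$ of $\Lambda$ and every $t\in U$, the series
\begin{align}
\sum_{w\in W}\varepsilon(w)\psi(F_w)\,q^{F_w(t)}
\label{eqn:twist}
\end{align}
is zero-free.
\end{lem}
\begin{proof}
The series \eqref{eqn:twist} tends to $1$ as $\operatorname{Im}\tau\to\infty$. By Hurwitz's theorem it is therefore enough to treat a dense set of pairs $(t,\psi)$. Let the coordinates of $t$ be algebraically independent. Then $F\mapsto F(t)$ is injective on $\Lambda$. By Kronecker's theorem, the characters $\psi(F)=\ee(hF(t))$ with $h\in\RR$ are dense among all unitary characters of $\Lambda$. For these, \eqref{eqn:twist} is the original series evaluated at $\tau+h$.
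\end{proof}

\section{Locating products}

\subsection{Finitely many families}
By a \emph{coset} we mean a set $P+H\subset\TT$, where $P$ is a torsion point and $H$ is a closed connected subgroup. A \emph{family} is a coset that is contained in $\cZ$ and has a regular point. The preimage of a coset in $V\times V$ is a locally finite union of parallel affine subspaces defined over $\QQ$. We call these its \emph{sheets}. Each sheet maps onto the coset, so regular points are dense in every sheet of a family.

The next lemma is the usual equidistribution argument for torsion points; compare \cite{Bil}.

\begin{lem}\label{lem:equi}
Every infinite sequence of torsion points of $\cZ$ has a subsequence $(P_k)$ that lies in a single coset $P+H\subset\cZ$, and is such that the order of $\psi(P_k)$ tends to infinity for each character $\psi$ of $\TT$ that is non-trivial on $H$.
\end{lem}
\begin{proof}
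Closed subgroups of $\TT$ satisfy the descending chain condition. Take a minimal one, $G$, that contains infinitely many terms of the sequence, and let $H$ be its identity component. Pass to a subsequence lying in one component $P+H$ of $G$, where $P$ is one of the terms. If $\psi$ is non-trivial on $H$, then $G\cap\ker\psi^j\neq G$ for all $j\geq 1$. By minimality, the order of $\psi(P_k)$ tends to infinity.

Let $m$ be the order of $P$ and $m_k$ that of $P_k$. Let $a$ run over the units modulo $mm_k$ with $a\equiv 1\pmod m$. The points $aP_k$ lie in $P+H$, and they lie in $\cZ$ by Lemma \ref{lem:moves}. The average of $\psi(aP_k)$ is the trace of the root of unity $\psi(P_k)$ over $\QQ(\ee(1/m))$, divided by its degree over this field. Such a trace has absolute value $0$ or $1$, as one sees by treating one prime at a time. So the average tends to $0$ whenever $\psi$ is non-trivial on $H$. By Weyl's criterion, the points $aP_k$ become equidistributed in $P+H$. Since $\cZ$ is closed, it contains $P+H$.
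\end{proof}

\begin{lem}\label{lem:finite}
The regular torsion points of $\cZ$ are covered by finitely many families.
\end{lem}
\begin{proof}
There are at most countably many families, say $K_1,K_2,\dots$. If the lemma fails, choose for each $k$ a regular torsion point of $\cZ$ outside all $K_j$ with $j\leq k$. By Lemma \ref{lem:equi}, infinitely many terms of this sequence lie in one $K_j$, a contradiction.
\end{proof}

\subsection{The first exponent}
Let $X_i:V\to\RR_{\geq0}$ be the $W$-invariant function that agrees with $\alpha_i$ on $\overline{C}$. It is Lipschitz, and it is affine on each alcove. Put
\begin{align}
\mu(x,y)=\min_{0\leq i\leq r} c_iX_i(x)X_i(y).
\end{align}
For regular $(x,y)$, equation \eqref{eqn:first} says that $\mu(x,y)$ is the gap between the two smallest exponents of $f_{x,y}$. This function is piecewise quadratic. The main point is that its quadratic part must vanish along a family.

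\begin{lem}\label{lem:affine}
Let $S$ be a sheet of a family. On a dense open subset of $S$, the function $\mu$ is locally equal to a non-zero affine function. Only finitely many such affine functions occur on any bounded part of $S$.
\end{lem}
\begin{proof}
Parametrize $S$ by an affine map $t\mapsto(x(t),y(t))$, $t\in\RR^d$, defined over $\QQ$. Consider a non-empty open set of $t$ on which $x(t)$ and $y(t)$ stay in fixed alcoves. After applying fixed elements of $W$, we may assume that both alcoves are $C$. Put $F_w(t)=E_w(x(t),y(t))$. By \eqref{eqn:Ew}, these are polynomials of degree at most $2$, with coefficients in $D^{-1}\ZZ$ for a single integer $D$. Moreover, the quadratic part of $F_w$ depends only on the image of $w$ in $W_0$.

Remove the hypersurfaces on which two distinct polynomials among $F_{r_0},\dots,F_{r_r}$ agree, and let $U$ be a component of what remains. On $U$, the function $\mu$ is given by one of these polynomials, say $F$. It suffices to show that $F$ has degree at most $1$.

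Suppose that a monomial $t_kt_l$ occurs in $F$. Let $m(w)\in\ZZ$ and $m\neq 0$ be $D$ times its coefficients in $F_w$ and in $F$, respectively. Fix a rational $t\in U$. By Lemma \ref{lem:twist}, for every $Z$ with $|Z|=1$ the function
\begin{align}
G_Z=\sum_{w\in W}\varepsilon(w)Z^{m(w)}q^{F_w(t)}=q^{-|x(t)-y(t)|^2/2}\sum_{w\in W_0}\varepsilon(w)Z^{m(w)}\,\theta_{x(t)-wy(t)}
\end{align}
is zero-free. By \eqref{eqn:first},
\begin{align}
G_Z=1-\#\{i: F_{r_i}=F\}\cdot Z^{m}q^{F(t)}+\text{higher powers of } q.
\end{align}
Thus infinitely many of the $G_Z$ are pairwise non-proportional. This contradicts Lemma \ref{lem:rigid}.
\end{proof}

\begin{lem}\label{lem:walls}
A family contains no point $(x,y)$ with $X_j(x)=X_j(y)=0$ for the same index $j$.
\end{lem}
\begin{proof}
Let $P$ be such a point on a sheet $S$. Since $P$ is not regular, $\dim S\geq 1$. By Lemma \ref{lem:affine} and continuity, there are finitely many non-zero affine functions on $S$ such that, at each point near $P$, one of them has the same value as $\mu$. Choose a line $P+\RR v\subset S$ on which none of them vanishes identically. Then $\mu(P+\epsilon v)\geq c\epsilon$ for some $c>0$ and all small $\epsilon>0$. However, $\mu(P+\epsilon v)=O(\epsilon^2)$, because both factors of $X_j(x)X_j(y)$ vanish at $P$.
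\end{proof}

\subsection{Large families}
Let $T\subset V\times V$ denote the tangent space of a family.

\begin{lem}\label{lem:twolines}
At least one of $T\cap(V\times 0)$ and $T\cap(0\times V)$ is zero.
\end{lem}
\begin{proof}
The connected components of $\{X_0>0\}$ are the open stars of the vertices $\beta\in M$ in the tiling of $V$ by alcoves. They are bounded, so $X_0$ vanishes somewhere on every line in $V$. If $T$ contains non-zero vectors $(\xi,0)$ and $(0,\xi')$, then the family contains a set $(x+\RR\xi)\times(y+\RR\xi')$. This set has a point at which $X_0$ vanishes on both entries, contrary to Lemma \ref{lem:walls}.
\end{proof}

\begin{lem}\label{lem:large}
Let $r\geq 2$. If $\dim T\geq r$, then $T=V\times 0$ or $T=0\times V$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:twolines} and the symmetry $f_{x,y}=f_{y,x}$, we may assume that $T\cap(0\times V)=0$. A sheet is then the graph of an affine map $x\mapsto y(x)$ defined on all of $V$. We must show that this map is constant. Composing it with an element of $W$, we may assume that $y(0)\in\overline{C}$.

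We shall use the following observation. Suppose that $X_j(x^*)=0$, that $X_i(x^*)>0$ for $i\neq j$, and that $y(x^*)$ is regular. Near $x^*$ we then have $\mu=c_jX_j(x)X_j(y(x))$. The last factor is affine there, and $X_j(x)$ is affine and non-constant on either side of the wall. So Lemma \ref{lem:affine} shows that
\begin{align}
X_j(y(x)) \text{ is constant near } x^*.
\label{eqn:constant}
\end{align}

For $1\leq j\leq r$, choose a point $v_j$ close to $0$ in the relative interior of the facet $\alpha_j=0$ of $\overline{C}$. Since $r\geq 2$, we have $v_j\neq 0$. Also $X_j(0)=0$, so Lemma \ref{lem:walls} gives $\alpha_j(y(0))>0$ for these $j$. There are two cases.

\smallskip
\noindent\underline{If $\alpha_0(y(0))>0$}: Here $y(x)\in C$ for all small $x$. By \eqref{eqn:constant} with $x^*=v_j$, each of $\alpha_1(y(x)),\dots,\alpha_r(y(x))$ is constant. Hence so is $y(x)$.

\smallskip
\noindent\underline{If $\alpha_0(y(0))=0$}: The function $\ell(x)=\alpha_0(y(x))$ is linear. It is non-zero, because the sheet has regular points. For small $x$, the point $y(x)$ lies in $C$ if $\ell(x)>0$, and in $r_0C$ if $\ell(x)<0$. Choose $j\geq 1$ with $a_{0j}\neq 0$. The orbit $W_0v_j$ spans $V$ and has sum zero, so $\ell$ takes both signs on it. Apply \eqref{eqn:constant} at an orbit point of each sign. We find that both
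\begin{align}
\alpha_j(y(x))\qquad\text{and}\qquad \alpha_j(r_0y(x))=\alpha_j(y(x))-a_{0j}\,\ell(x)
\end{align}
are constant. Then $\ell=0$, so this case does not occur.
\end{proof}

\section{The specializations of Lepowsky and Wakimoto}

Condition \eqref{eqn:LW} can be checked one edge of the Dynkin diagram at a time. Up to proportionality, its solutions are those in Table \ref{table:LW}, where $a,b\in\{1,2\}$ and $c\in\{1,3\}$.

\begin{table}[ht]
\caption{Tuples of LW type}\label{table:LW}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|}
\hline
$\la{g}$ & $s$ & $n$\\
\hline\hline
$A_1^{(1)}$ & $(1,1),\ (1,2),\ (2,1)$ & $(1,1),\ (1,2),\ (2,1)$\\
$A_2^{(2)}$ & $(1,1),\ (1,2),\ (1,4)$ & $(1,1),\ (2,1),\ (4,1)$\\
\hline
$A_r^{(1)}$ ($r\geq2$), $D_r^{(1)}$, $E_r^{(1)}$ & $(1,\dots,1)$ & $(1,\dots,1)$\\
\hline
$B_r^{(1)}$ ($r\geq 3$) & $(a,\dots,a,1)$ & $(1,\dots,1,a)$\\
$A_{2r-1}^{(2)}$ ($r\geq 3$) & $(1,\dots,1,a)$ & $(a,\dots,a,1)$\\
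\hline
$C_r^{(1)}$ ($r\geq 2$) & $(a,1,\dots,1,b)$ & $(a,2,\dots,2,b)$\\
$D_{r+1}^{(2)}$ ($r\geq 2$) & $(a,2,\dots,2,b)$ & $(a,1,\dots,1,b)$\\
$A_{2r}^{(2)}$ ($r\geq 2$) & $(a,2,\dots,2,2b)$ & $(2a,2,\dots,2,b)$\\
\hline
$F_4^{(1)}$ & $(a,a,a,1,1)$ & $(1,1,1,a,a)$\\
$E_6^{(2)}$ & $(1,1,1,a,a)$ & $(a,a,a,1,1)$\\
\hline
$G_2^{(1)}$ & $(c,c,1)$ & $(1,1,c)$\\
$D_4^{(3)}$ & $(1,1,c)$ & $(c,c,1)$\\
\hline
\end{tabular}
\end{table}

We now match these tuples with the families of Lemma \ref{lem:large}.

\begin{lem}\label{lem:LW}
Let $x,y$ correspond to $s,n$ by \eqref{eqn:xy}. Then $(V/M)\times\{y\}\subset\cZ$ iff $n$ is of LW type, and $\{x\}\times(V/M)\subset\cZ$ iff $s$ is of LW type.
\end{lem}
\begin{proof}
Transposing the Cartan matrix exchanges the two statements, so we prove the first. With $z_i=e^{-\alpha_i}$, put
\begin{align}
B(z_0,\dots,z_r)=\sum_{w\in W}\varepsilon(w)e^{w\nu-\nu},\qquad\text{so that}\qquad \cN_{n,s}(q)=B(q^{s_0},\dots,q^{s_r}).
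\end{align}
This power series converges absolutely for $\prod_i|z_i|^{a_i}<1$; see \cite[Sec.\ 10.6]{Kac}.

The ``if'' part is the argument of \cite{Lep}, \cite{Wak}. If $n$ is of LW type, then $(a_{ij}n_j/n_i)$ is an affine Cartan matrix. It has simple roots $n_i\alpha_i$, Weyl group $W$ and Weyl vector $\nu$. Thus $B$ is its denominator, and every $\cN_{n,s}$ is a product. Since $\cZ$ is closed and $W$-invariant, it contains $(V/M)\times\{y\}$.

Conversely, assume this inclusion. Then $B(q^{t_0},\dots,q^{t_r})$ is zero-free for all $t\in\RR_{>0}^{r+1}$. By Lemma \ref{lem:twist}, it stays so after each argument is multiplied by an arbitrary number of modulus $1$. That is,
\begin{align}
B(z_0,\dots,z_r)\neq 0\qquad\text{whenever } 0<|z_k|<1\text{ for all } k.
\label{eqn:polydisc}
\end{align}
Let $i\neq j$ with $a_{ij}\neq0$, and set $z_k=0$ for $k\neq i,j$. Only the subgroup generated by $r_i,r_j$ now contributes. Its elements $1,r_i,r_j,r_ir_j$ give
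\begin{align}
B=(1-z_i^{n_i})-z_j^{n_j}\big(1-z_i^{n_i-a_{ij}n_j}\big)+O(z_j^{n_j+1}),
\label{eqn:ranktwo}
\end{align}
and all its other elements belong to the error term.

Suppose that $n_i\nmid a_{ij}n_j$, and let $\omega=\ee(1/n_i)$. Write $z'$ for the variables other than $z_i$. At the point $z_i=\omega$, $z'=0$, the function $B$ vanishes and $\partial B/\partial z_i$ does not. So the zero set of $B$ is locally a graph $z_i=\phi(z')$, with $\phi(0)=\omega$. By \eqref{eqn:ranktwo}, $\phi$ is not constant. By the open mapping theorem, $|\phi(z')|<1$ on a non-empty open set of small $z'$. This contradicts \eqref{eqn:polydisc}.
\end{proof}

\begin{thm}\label{thm:main}
For every affine $\la{g}$ there are finitely many affine subspaces of $V\times V$, defined over $\QQ$ and of dimension at most $r-1$, with the following property. The character $\chi_s(L(\lambda))$ is a product iff $s$ is of LW type, or $n$ is of LW type, or the point $(x,y)$ of \eqref{eqn:xy} lies on one of these subspaces.
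\end{thm}
\begin{proof}
For $r=1$ this is contained in Theorem \ref{thm:rankone}, whose proof does not use the present theorem. Let $r\geq 2$. By Lemmas \ref{lem:product} and \ref{lem:finite}, the products correspond exactly to the rational points of $C\times C$ that lie on certain finitely many families. Only finitely many sheets of each family meet the bounded set $C\times C$. By Lemma \ref{lem:large}, a sheet of dimension at least $r$ has the form $V\times\{y\}$ or $\{x\}\times V$. Lemma \ref{lem:LW} identifies these.
\end{proof}

\begin{cor}\label{cor:converse}
The series $\chi_s(L(\lambda))$ is a product for all standard modules $L(\lambda)$ iff $s$ is of LW type. For any other $s$, the tuples $n$ that give a product lie on finitely many hyperplanes through the origin of $\RR^{r+1}$. The same holds with the roles of $n$ and $s$ exchanged.
\end{cor}
\begin{proof}
Fix $x$. Each subspace in Theorem \ref{thm:main} confines $y$ to a proper affine subspace of $V$, and the tuples $n$ of LW type give finitely many points $y$. By \eqref{eqn:xy}, an affine hyperplane in $y$ is a linear hyperplane in $n$.
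\end{proof}

\begin{thm}\label{thm:coprime}
For every affine $\la{g}$ and every $d\geq 1$ there is a finite set $\Sigma\subset C$ with the following property. If $\gcd(p,p')\leq d$ and $\chi_s(L(\lambda))$ is a product, then $x\in\Sigma$ or $y\in\Sigma$.
\end{thm}
\begin{proof}
If not, there is a sequence of products with $\gcd(p_k,p_k')\leq d$, for which the points $x_k$ are pairwise distinct and so are the points $y_k$. Pass to a subsequence and a family $P+H$ as in Lemma \ref{lem:equi}. By \eqref{eqn:xy}, there is a fixed positive integer $D$ with $Dp_k'x_k\in M$ and $Dp_ky_k\in M$ for all $k$.

Let $(\psi_1,\psi_2)$ be a character of $\TT$ that is trivial on $H$. Then $\psi_1(x_k)\psi_2(y_k)$ is a fixed root of unity, say of order $m$. The order of $\psi_1(x_k)$ divides both $Dp_k'$ and $mDp_k$, so it is at most $mDd$. By Lemma \ref{lem:equi}, the character $(\psi_1,1)$ is trivial on $H$, and hence so is $(1,\psi_2)$. It follows that $H=H_1\times H_2$ for subtori $H_1,H_2$ of $V/M$. Neither of them is trivial, because the $x_k$ are distinct and the $y_k$ are distinct. This contradicts Lemma \ref{lem:twolines}.
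\end{proof}

\begin{rem}\label{rem:W}
Let $\la{g}$ be untwisted of type $A$, $D$ or $E$. For coprime $p,p'$, the normalized characters of the $(p,p')$ minimal model of the corresponding principal $W$-algebra are the series $\cN_{n,s}(q)/(q;q)_\infty^r$; see \cite{FKW}. Theorem \ref{thm:coprime} with $d=1$ therefore applies to all of these models at once.
\end{rem}

\section{The specialized characters of $A_1^{(1)}$ and $A_2^{(2)}$ modules}

In this section $r=1$. We identify $C$ with the interval $(0,1)$, so that $x=a_1s_1/p'$ and $y=a_1^\vee n_1/p$. For both algebras, the tuples of LW type correspond to the three points $\frac13,\frac12,\frac23$. After a rescaling of $\tau$, which does not affect zero-freeness, \eqref{eqn:f} becomes:
\begin{align}
f_{x,y}=\theta_u-\theta_v,\qquad \theta_u=\sum_{j\in\ZZ}q^{(j+u)^2/2},\qquad u=\frac{x-y}{2},\quad v=\frac{x+y}{2}.
\end{align}
Poisson summation gives:
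\begin{align}
\theta_u\Big(\!-\frac{1}{2\tau}\Big)=\sqrt{-2i\tau}\,\sum_{j\in\ZZ}\ee(ju)q^{j^2},\qquad
f_{x,y}\Big(\!-\frac{1}{2\tau}\Big)=4\sqrt{-2i\tau}\,\sum_{j\geq1}\sin(\pi jx)\sin(\pi jy)\,q^{j^2}.
\label{eqn:poisson}
\end{align}
We will use a second theorem of Hurwitz (\cite{Hur}; see also \cite[Ch.\ VI]{Neh}). If $\Phi$ is holomorphic for $|q|<1$, vanishes only at $q=0$, and omits the value $1$, then
\begin{align}
|\Phi'(0)|\leq 16.
\label{eqn:sixteen}
\end{align}

\begin{thm}\label{thm:rankone}
Let $\la{g}$ be $A_1^{(1)}$ or $A_2^{(2)}$. Then $\chi_s(L(\lambda))$ is a product iff $s$ or $n$ is of LW type. In all other cases it has a zero in the disc $|q|<1$.
\end{thm}
\begin{proof}
In view of Lemmas \ref{lem:product} and \ref{lem:LW}, we assume that $f_{x,y}$ is zero-free and that $x,y\notin\{\frac13,\frac12,\frac23\}$, and we seek a contradiction. As in \cite{Lem}, we compare low-order coefficients of a theta series and of a product.

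Write $x=a/k$ and $y=b/l$ in lowest terms. Put $m=kl$, $N=4m$ and $\zeta=\ee(1/N)$. We have
\begin{align}
g(\tau):=f_{x,y}(2m\tau)=\sum_{j\equiv al-bk\ (2m)}q^{j^2/4m}-\sum_{j\equiv al+bk\ (2m)}q^{j^2/4m}.
\end{align}
This is a modular form of weight $1/2$ on $\Gamma(N)$ by \cite[Prop.\ 2.1]{Shi}, and its exponents differ by integers. So Lemma \ref{lem:product} applies with this value of $N$. Jacobi's transformation formula shows that $\la{s}_h(-1/N\tau)$ is a constant times $q^{1/12}(\zeta^hq,\zeta^{-h}q;q)_\infty$. We replace $\tau$ by $-1/N\tau$ in \eqref{eqn:siegel}, use \eqref{eqn:poisson}, and divide by the leading terms. The result is:
\begin{align}
F(q):=\sum_{j\geq1}b_j\,q^{j^2-1}=\prod_{h\bmod N}(\zeta^hq;q)_\infty^{e_h},\qquad
b_j=\frac{\sin(\pi jx)\sin(\pi jy)}{\sin(\pi x)\sin(\pi y)}.
\label{eqn:cuspzero}
\end{align}
Put $P_j=\sum_{h\bmod N}e_h\zeta^{hj}$. The logarithm of the product in \eqref{eqn:cuspzero} is $-\sum_{i,j\geq1}P_jq^{ij}/j$. On the other hand,
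\begin{align}
F=1+b_2q^3+b_3q^8+b_4q^{15}+O(q^{24}).
\end{align}
The only way to write $17$ as a sum of numbers from $\{3,8,15\}$ is $3+3+3+8$. Comparing the coefficients of $q$ and of $q^{17}$ in $\log F$, we thus get:
\begin{align}
P_1=0,\qquad P_{17}=17\,b_2^3b_3=17\,\Psi(e^{\pi ix})\,\Psi(e^{\pi iy}),\qquad
\Psi(z)=(z+z^{-1})^3(z^2+1+z^{-2}).
\label{eqn:seventeen}
\end{align}
Our assumption on $x$ and $y$ says precisely that $P_{17}\neq0$. There are three cases.

\smallskip
\noindent\underline{If $17$ divides neither $k$ nor $l$}: Then $P_{17}$ is a Galois conjugate of $P_1=0$, a contradiction.

\smallskip
\noindent\underline{If $17$ divides exactly one of $k,l$}: Say $17\mid k$. The field $K=\QQ(\zeta^{17})$ contains $P_{17}$ and $e^{\pi iy}$. By \eqref{eqn:seventeen}, it contains $\Psi(e^{\pi ix})$. So $e^{\pi ix}$ has degree at most $10$ over $K$. But the order of $e^{\pi ix}$ is divisible by the full power of $17$ in $N$. Hence $K(e^{\pi ix})=\QQ(\zeta)$, and this field has degree $16$ or $17$ over $K$. This is again a contradiction.

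\smallskip
\noindent\underline{If $17$ divides both $k$ and $l$}: Now $d=\gcd(k,l)\geq17$. By the triple product identity, $R=\theta_v/\theta_u$ has no zeros or poles in $\HH$. By assumption, it omits the value $1$. For $h=2kl/d$ we have $\theta_u(\tau+h)=\ee(hu^2/2)\theta_u(\tau)$, and likewise for $v$. Therefore,
\begin{align}
R(\tau+h)=\ee(hxy/2)\,R(\tau)=\ee(ab/d)\,R(\tau).
\end{align}
Since $\gcd(ab,d)=1$, the function $R$ omits \emph{all} $d$-th roots of unity. By \eqref{eqn:poisson}, $\Phi=1-R(-1/2\tau)^d$ is a holomorphic function of $q$ in the unit disc. It vanishes only at $q=0$, it omits the value $1$, and
\begin{align}
\Phi'(0)=d\,\gamma,\qquad \gamma=2\cos(2\pi u)-2\cos(2\pi v)=4\sin(\pi x)\sin(\pi y).
\end{align}
So \eqref{eqn:sixteen} gives $|\gamma|\leq 16/17$.

Now let $c$ be coprime to $N$, and apply the automorphism $\zeta\mapsto\zeta^c$ to the coefficients in \eqref{eqn:cuspzero}. On the left, this replaces $(x,y)$ by $(cx,cy)$. The right-hand side remains a convergent product. Hence $f_{cx,cy}$ is zero-free. The previous paragraph used only zero-freeness and the denominators $k,l$, so it applies to $(cx,cy)$ as well. We conclude that all conjugates of the non-zero algebraic integer $\gamma$ have absolute value less than $1$, which is impossible.
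\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Type $A_1^{(1)}$}
The normalized Virasoro character $\chi^{p,p'}_{a,b}$ is $\cN_{n,s}(q)/(q;q)_\infty$ with $n=(p-a,a)$ and $s=(p'-b,b)$. By Theorem \ref{thm:rankone}, it is a product iff $a/p$ or $b/p'$ lies in $\{\frac13,\frac12,\frac23\}$. Thus Christe's list \cite{Chr} does not grow when arbitrary exponents are allowed. For every other character, the zero in the unit disc forces $\limsup_k|e_k|^{1/k}>1$.

Let $x,y\in(0,\frac12)$ be rational. By \eqref{eqn:poisson}, the difference $f_{x,y}-f_{x,1-y}$ is a multiple of $f_{2x,2y}(\tau/4)$. It is therefore zero-free iff $x$ or $y$ lies in $\{\frac16,\frac14,\frac13\}$. These values give the factorized differences of two Virasoro characters found in \cite{BytFri}. So that list is also complete for arbitrary exponents.

\subsection{Type $D_r^{(1)}$}
Let $r\geq4$, and use the usual coordinates $\epsilon_i$, in which $\alpha_r-\alpha_{r-1}=2\epsilon_r$. Up to a common power of $e^{\delta}$, the well-known spinor construction gives:
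\begin{align}
\ch(L(\Lambda_r))\pm\ch(L(\Lambda_{r-1}))=\prod_{i=1}^r(e^{\epsilon_i/2}\pm e^{-\epsilon_i/2})\prod_{k\geq1}(1\pm e^{\epsilon_i-k\delta})(1\pm e^{-\epsilon_i-k\delta}).
\end{align}
If $s_{r-1}=s_r$, the difference specializes to $0$, and so $\chi_s(L(\Lambda_r))$ is a product. Here $n=(1,\dots,1,2)$ is not of LW type, and $x$ ranges over a hyperplane section of $C$. Hence the bound $r-1$ in Theorem \ref{thm:main} is attained, and the hyperplanes in Corollary \ref{cor:converse} do occur.

\subsection{Type $A_2^{(1)}$}
For integers $0<a<m$, take
\begin{align}
n=(m-a,\,2m,\,m+a),\qquad s=(2m,\,a,\,2m-a),\qquad Q=q^{2m}.
\end{align}
We claim that:
\begin{align}
\cN_{n,s}(q)=(Q^a,Q^{m-a},Q^m;Q^m)_\infty\,\frac{(Q^{6m};Q^{6m})_\infty}{(Q^{3m};Q^{6m})_\infty}.
\label{eqn:A2}
\end{align}
Neither $n$ nor $s$ is of LW type, and $p=p'=4m$. Both $x$ and $y$ move with $a/m$. Thus Theorem \ref{thm:coprime} would be false without its hypothesis on $\gcd(p,p')$.

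To prove \eqref{eqn:A2}, realize $V$ as the plane $z_1+z_2+z_3=0$ in $\RR^3$, with $M=V\cap\ZZ^3$. Put $t=a/4m$. After adding the same multiple of $(1,1,1)$ to both points, we have
\begin{align}
x=\big(\tfrac14,\,\tfrac14-t,\,-\tfrac14\big),\qquad y=\big(\tfrac12,\,0,\,-\tfrac14-t\big).
\end{align}
The six vectors $x-wy$, for $w\in W_0$, are:
\begin{align}
\varepsilon(w)=+1:&\qquad \big(\tfrac14,\tfrac12,-\tfrac34\big),\quad \big(-\tfrac14,\tfrac14-t,t\big),\quad \big(\tfrac12+t,-\tfrac14-t,-\tfrac14\big),\nonumber\\
\varepsilon(w)=-1:&\qquad \big(-\tfrac14,\tfrac12,-\tfrac14\big),\quad \big(\tfrac14,-\tfrac14-t,t\big),\quad \big(\tfrac12+t,\tfrac14-t,-\tfrac34\big).
\end{align}
The series $\theta_z$ is unchanged if we permute the entries of $z$, negate $z$, or translate $z$ by $M$. So the first vectors of the two rows cancel in \eqref{eqn:f}. The other four can be brought to the form $z_1=-\frac14$, $z_2-z_3=\Delta$. We get $\Delta=2t-\frac14,\ 2t+\frac34$ in the first row, and $\Delta=2t+\frac14,\ 2t-\frac34$ in the second. For such a vector,
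\begin{align}
\theta_z=\sum_{k\equiv l\ (2)}q^{\frac34(k-\frac14)^2+\frac14(l+\Delta)^2}.
\end{align}
In each row the two values of $\Delta$ differ by $1$, which removes the parity condition. We obtain:
\begin{align}
f_{x,y}=\sum_{k\in\ZZ}q^{\frac34(k-\frac14)^2}\ \sum_{j\in\ZZ}(-1)^jq^{\frac14(\frac j2+2t-\frac14)^2}.
\end{align}
Replacing $q$ by $q^{pp'}=q^{16m^2}$ and dividing by the leading power, we arrive at
\begin{align}
\cN_{n,s}(q)=\sum_{k\in\ZZ}Q^{3m(2k^2-k)}\ \sum_{j\in\ZZ}(-1)^jQ^{m\binom{j}{2}+aj}.
\end{align}
Two applications of the triple product identity now give \eqref{eqn:A2}. The smallest case is $n=(1,4,3)$, $s=(4,1,3)$, where both sides begin $1-2q^4+2q^{16}+q^{24}+\cdots$.

\end{document}
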